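\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\Hi}{\mathcal{H}}

\begin{document}

\begin{flushright}
\small\textit{Est quadam prodire tenus, si non datur ultra.}\\
Horace
\end{flushright}
\vspace*{1cm}

\title[The First Case of Pillai's Equation]
{The First Case of Pillai's Equation $ax^{m}-by^{n}=\pm a$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $ax^{m}-by^{n}=\pm a$, with $x,y,m,n\geq 2$ all unknown and $(m,n)\neq(2,2)$, has only finitely many solutions in which $m\nmid y$, or one exponent is composite, or $m\leq n$. The result is effective and contains Tijdeman's theorem on Catalan's equation.
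\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $a,b$ be fixed positive integers. We study the equation
\begin{equation}\label{P}
ax^{m}-by^{n}=\pm a,\qquad\text{with integers } x,y,m,n\geq 2,\quad (m,n)\neq(2,2).
\end{equation}
For $a=b=1$ this is the equation of Catalan; the next instance is $x^{m}-2y^{n}=\pm1$. In its general form, Pillai's conjecture states that
\begin{equation}\label{GP}
ax^{m}-by^{n}=c
\end{equation}
has finitely many such solutions for every fixed $c\neq0$. This is known when one of the four unknowns is fixed as well. For Catalan's equation with odd prime exponents, Cassels \cite{Ca} showed that $m\mid y$ and $n\mid x$. Tijdeman \cite{Ti} then bounded all four unknowns, and Mih\u{a}ilescu \cite{Mi1} solved the equation. Tijdeman's theorem has been carried over to denominators composed of fixed primes \cite[Theorem 12.4]{ST}, to number fields \cite{BGT} and to finitely generated domains, see \cite{Ko}. Accounts of the subject are given in \cite[Chapter 12]{ST}, \cite{BBM} and \cite{Wa2}.

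These extensions keep the coefficients equal to $1$, since Tijdeman's proof needs the factorizations of both $x^{m}-1$ and $y^{n}+1$. In \eqref{P} only the first one survives, and his argument draws from it a bound of the shape $n\ll m(\log m)^{O(1)}$. To our knowledge, the solutions of $x^{m}-2y^{n}=1$ were not known to be finite in number even under the restriction $m\leq n$.

Our aim is to show that the one remaining factorization is enough to bound $n$ absolutely in the \textit{First Case}, in which $m\nmid y$. In the \textit{Second Case} it gives $n\leq(\log m)^{1+o(1)}$. The main result is the following:

\begin{theorem}\label{main}
There is an effectively computable number $C=C(a,b)$ such that every solution of \eqref{P} with $x^{m}>C$ has the following three properties:
\begin{itemize}
\item[1.] $m$ and $n$ are odd primes which do not divide $ab$,
\item[2.] $m\mid y$,
\item[3.] $n/(\log n)^{17}<\log m<81\,n\log n$.
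\end{itemize}
\end{theorem}

Thus Cassels' relation $m\mid y$ holds for \eqref{P}, with finitely many exceptions. We do not prove the whole of Pillai's conjecture for \eqref{P}: solutions having all three properties are not excluded. Everything else is settled.

\begin{corollary}\label{fin}
Let $0<\delta<1$. The equation \eqref{P} has only finitely many solutions for which $m\nmid y$, or $m$ is composite, or $n$ is composite, or $m\leq\exp(n^{\delta})$. They are effectively bounded in terms of $a,b,\delta$.
\end{corollary}

\begin{proof}
Let $x^{m}>C$. The first three conditions contradict properties 1 and 2. The last one, together with property 3, bounds $n$, and then Lemma \ref{small} below bounds the solution.
\end{proof}

The choice $\delta=1/2$ covers all solutions with $m\leq n$. When $a=b=1$ one may assume $m\leq n$ by symmetry, so Tijdeman's theorem is a special case.

Makowski and Hyyr\"o proved that no three consecutive integers are perfect powers (see \cite{Wa2}). We obtain an analog with coefficients, in six unknowns and with no condition on the exponents. By a perfect power we mean a number $t^{j}$ with integers $t,j\geq2$.

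\begin{corollary}\label{three}
Let $B,B'$ be positive rational numbers. There are only finitely many perfect powers $N$ such that $(N-1)/B$ and $(N+1)/B'$ are both perfect powers, and they are effectively bounded.
\end{corollary}

\begin{proof}
Write $N=x^{m}$, $N-1=By^{n}$ and $N+1=B'z^{k}$. If $m=n=k=2$, then $x^{4}-1=BB'(yz)^{2}$ and Corollary \ref{fin} applies. Otherwise, at least one of the two equations is of type \eqref{P}. For large $N$, property 1 shows that $m$ is an odd prime, so both are of this type. Now properties 1 and 2 give $m\mid N-1$ and $m\mid N+1$, which is absurd.
\end{proof}

The proof of Theorem \ref{main} rests on a general statement about roots of rational numbers. For a positive rational $\alpha=r/s\neq1$ in lowest terms, let $h(\alpha)=\log\max\{r,s\}$ and
\begin{equation}\label{wdef}
\nu(\alpha)=1+\log\frac{h(\alpha)}{|\log\alpha|},\qquad
w(\alpha)=\max\left\{1,\frac{h(\alpha)}{\nu(\alpha)}\right\}.
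\end{equation}
We put $w(1)=1$ and call $w(\alpha)$ the \textit{weight} of $\alpha$. A number of large height has small weight if it is close enough to $1$.

\begin{theorem}\label{index}
Let $\alpha_{1},\dots,\alpha_{k}$ be multiplicatively independent positive rational numbers and $W=w(\alpha_{1})\cdots w(\alpha_{k})$. Let $\Gamma$ be the group they generate, and $\Gamma'$ the group of positive rationals having a non-zero power in $\Gamma$. Then
\[
[\Gamma':\Gamma]\leq c(k)\cdot W\,(\log 3W)^{k^{2}},
\]
where $c(k)$ is effectively computable and depends only on $k$.
\end{theorem}

The gain from numbers close to $1$ in linear forms in logarithms was discovered by Shorey \cite{Sh}. It is expressed by the parameter $E$ of the current estimates, see \cite{Wa1}, \cite{Bu}. That parameter is common to all the logarithms, so the gain is essentially lost as soon as one of the numbers, like $b/a$ here, is not close to $1$. In Theorem \ref{index} each number has a parameter of its own.

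We use Schneider's method in several variables as developed by Waldschmidt \cite{Wa1}, with Laurent's interpolation determinants \cite{La}, Fel'dman's binomial polynomials and Philippon's zero estimate \cite{Ph}. The lattice attached to $\Gamma'$ occurs in the work of Matveev and Nesterenko, see \cite{Ne}. Choosing an extremal subgroup before the construction is an idea of Philippon and Waldschmidt \cite{PW}. Our addition is to give every variable its own radius, and to keep these radii when passing to a subspace.

\section{Generalities}

We need explicit forms of Baker's theorem on superelliptic equations and of the theorem of Schinzel and Tijdeman \cite{ScT}. The following is due to B\'erczes, Evertse and Gy\H{o}ry \cite[Theorems 2.1 and 2.3]{BEG}, specialized to the rational integers.

\begin{lemma}\label{beg}
Let $f\in\Z[Z]$ have degree $g\geq2$ and no multiple roots, and let $c\neq0$ be an integer. Let $H$ be the maximum of $|c|$ and of the absolute values of the coefficients of $f$. Suppose that $f(s)=c\,t^{j}$, with integers $s,t,j$ such that $|t|\geq2$ and $j\geq2$. Then
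\[
j\leq(10g^{2})^{40g}H^{11g}.
\]
If $j\geq3$, then $|s|$ and $|t|$ are effectively bounded in terms of $g,j,H$.
\end{lemma}

We apply this to $f=bZ^{g}\pm a$ at $s=y^{n/g}$. It follows that every solution of \eqref{P} satisfies
\begin{equation}\label{st}
m\leq(10g^{2})^{40g}\max\{a,b\}^{11g}\qquad\text{for each divisor $g\geq2$ of $n$.}
\end{equation}
In the same way, \eqref{st} holds with $m$ and $n$ interchanged.

\begin{lemma}\label{small}
Let $T\geq2$. The solutions of \eqref{P} for which $mn$ has a prime factor not exceeding $T$ are effectively bounded in terms of $a,b,T$.
\end{lemma}

\begin{proof}
By \eqref{st} and its counterpart, a small prime factor of one exponent bounds the other exponent, and this in turn bounds the first. At least one exponent is $\geq3$, so the last statement of Lemma \ref{beg} bounds $x$ and $y$.
\end{proof}

We may therefore work under the hypothesis
\begin{equation}\label{large}
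\text{every prime factor of $mn$ exceeds $\max\{3,ab\}$,}
\end{equation}
which is assumed for the rest of this section. Let $B=b/a$ and $X=\pm x$, with the sign of \eqref{P}. Since $m$ is odd, the equation reads
\begin{equation}\label{PX}
|X^{m}-1|=B\,y^{n}.
\end{equation}
We write $v_{\ell}$ for the valuation at a prime $\ell$. The next lemma is a form of the Barlow--Abel relations. For the equation $x^{p}+y^{p}=z^{q}$, these relations and the resulting distinction of two cases are found in \cite[Section 2]{Mi2}.

\begin{lemma}\label{abel}
For each divisor $d$ of $m$ there are a positive rational $\beta_{d}$ and a product $r_{d}$ of powers of primes dividing $\gcd(m,y)$, such that
\[
|X^{d}-1|=B\cdot r_{d}\cdot\beta_{d}^{\,n}.
\]
\end{lemma}

\begin{proof}
Let $\ell\nmid\gcd(m,y)$ be a prime. We must show that $v_{\ell}(X^{d}-1)\equiv v_{\ell}(B)\pmod n$. By \eqref{PX}, this holds whenever $v_{\ell}(X^{d}-1)=v_{\ell}(X^{m}-1)$, and in particular if $\ell\nmid X^{m}-1$. The latter is the case if $\ell\mid m$, since then $\ell\nmid aby$.

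Suppose now that $\ell\mid X^{m}-1$ and $\ell\nmid m$. If $\ell\mid X^{d}-1$, the two valuations agree because of Euler's congruence
\[
\frac{X^{m}-1}{X^{d}-1}\equiv\frac{m}{d}\pmod{X^{d}-1}.
\]
If $\ell\nmid X^{d}-1$, the order of $X$ modulo $\ell$ is a divisor of $m$ different from $1$. Then $\ell>ab$ by \eqref{large}, so $v_{\ell}(B)=0=v_{\ell}(X^{d}-1)$.
\end{proof}

When $m=p$ is prime, we thus have two possibilities.

\textbf{Case I}: $p\nmid y$. Then $|X-1|/B$ is an $n$-th power.

\textbf{Case II}: $p\mid y$. Then $|X-1|/B$ is an $n$-th power up to a power of $p$.

We shall apply Theorem \ref{index} to the positive numbers
\begin{equation}\label{ud}
u_{d}=1-X^{-d}=B\cdot r_{d}\cdot x^{-d}\cdot\beta_{d}^{\,n},\qquad d\mid m,
\end{equation}
where one may take $r_{m}=1$ and $\beta_{m}=y$. The independence which we need comes from primitive divisors.

\begin{lemma}\label{prim}
For each divisor $d>1$ of $m$ there is a prime $\ell>d$ such that $v_{\ell}(u_{d})>0$, while $v_{\ell}(B)=0$ and $v_{\ell}(u_{d'})=0$ for all divisors $d'<d$ of $m$.
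\end{lemma}

\begin{proof}
By the theorem of Bang and Zsigmondy \cite{Zs}, for any integers $x\geq2$ and $j\geq3$ with $j\neq6$, there is a prime modulo which $x$ has order $j$. Here $d\geq5$ is odd. We take $j=d$ if $X=x$, and $j=2d$ if $X=-x$. In both cases we get a prime $\ell$ modulo which $X$ has order $d$. Then $\ell>d>ab$, and the claims follow.
\end{proof}

\section{Weights and Lattices}

This section and the next do not depend on the equation \eqref{P}. We begin with the elementary properties of the weight.

\begin{lemma}\label{weight}
For every positive rational $\alpha\neq1$ we have $1\leq\nu(\alpha)\leq2h(\alpha)$ and $w(\alpha)\leq\max\{1,h(\alpha)\}$. For every integer $t$ with $|t|\geq2$ we have $w(1-1/t)\leq2$.
\end{lemma}

\begin{proof}
Let $\alpha=r/s$ in lowest terms and $h=h(\alpha)$. Then
\[
e^{-h}\leq\frac{|r-s|}{\max\{r,s\}}\leq|\log\alpha|\leq h,
\]
so $1\leq\nu(\alpha)\leq1+\log h+h\leq2h$. This gives the first two claims. For $\alpha=1-1/t$ we have $|\log\alpha|\leq1/(|t|-1)$ and
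\[
\log2\leq h\leq\log(|t|+1)\leq1.1+\log(|t|-1).
\]
Hence $\nu(\alpha)\geq0.6+\log(|t|-1)\geq h/2$.
\end{proof}

\subsection{Notation}

Let $\alpha_{1},\dots,\alpha_{k}$ be as in Theorem \ref{index} and $D=[\Gamma':\Gamma]$. This index is finite, since $\Gamma'$ lies in the group generated by the primes occurring in the $\alpha_{j}$. We may assume that $D\geq3$. We put
\[
h_{j}=h(\alpha_{j}),\qquad\nu_{j}=\nu(\alpha_{j}),\qquad E_{j}=e^{\nu_{j}},\qquad\text{so that}\quad E_{j}\,|\log\alpha_{j}|=e\,h_{j}.
\]
The numbering is chosen such that
\begin{equation}\label{order}
e\leq E_{1}\leq E_{2}\leq\dots\leq E_{k}.
\end{equation}
For $z\in\C^{k}$ let $\varphi(z)=\exp\bigl(\sum_{j}z_{j}\log\alpha_{j}\bigr)$, and define
\[
\Lambda=\{z\in\Q^{k}:\varphi(z)\in\Q\}.
\]
The map $\varphi$ is an isomorphism of $\Lambda$ onto $\Gamma'$, which takes $\Z^{k}$ onto $\Gamma$. Thus $\Lambda$ is a lattice of covolume $1/D$ in $\R^{k}$, and $D\Lambda\subset\Z^{k}$. From $\varphi(z)^{D}=\prod_{j}\alpha_{j}^{Dz_{j}}$ we get
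\begin{equation}\label{height}
h(\varphi(z))\leq\sum_{j=1}^{k}|z_{j}|\,h_{j}\qquad\text{for } z\in\Lambda.
\end{equation}

We fix the parameters
\[
A=144k^{3},\qquad L=\bigl\lceil(A\log D)^{k}\bigr\rceil,\qquad c_{0}=(k+1)!\,.
\]
A further parameter $U$ will tend to infinity, while the $\alpha_{j}$, and hence $D$ and $L$, stay fixed. With it we define
\[
K_{j}=\left\lfloor\frac{U}{\nu_{j}\log D}\right\rfloor,\qquad S_{j}=\frac{U}{L\,h_{j}},
\]
and the boxes $\Bx(t)=\{z\in\R^{k}:|z_{j}|\leq tS_{j}\text{ for all }j\}$. We always take $U$ so large that all $K_{j}\geq1$. Then Lemma \ref{weight} yields
\begin{equation}\label{KS}
K_{j}\geq\frac{U}{2\nu_{j}\log D}\geq\frac{U}{4h_{j}\log D}\geq S_{j}.
\end{equation}

\subsection{Dense Subspaces}

For a linear subspace $V\subset\C^{k}$, let $I(V)$ be the set of indices $i$ for which $V$ contains a vector whose first non-zero coordinate is the $i$-th. This set has $\dim V$ elements, and the projection $z\mapsto(z_{i})_{i\in I(V)}$ is an isomorphism of $V$ onto $\C^{I(V)}$. If $V'\subset V$, then $I(V')\subset I(V)$. We put
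\[
\Sigma(V)=\Lambda\cap V\cap\Bx\bigl(2^{-\dim V}\bigr),\qquad
K(V)=\prod_{i\in I(V)}K_{i},\qquad
\rho(V)=\frac{\#\Sigma(V)}{K(V)}.
\]
We say that $V$ is \textit{dense} if
\begin{equation}\label{dense}
\rho(V)>c_{0}^{\dim V}\cdot L.
\end{equation}
This notion depends on $U$. The zero space is not dense, since $\rho(0)=1$. We shall prove that for large $U$ no subspace is dense; applied to $\C^{k}$, this will give Theorem \ref{index}.

The next lemma is Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Ph}, without multiplicities, for the group $G=\C^{d}\times\C^{\times}$ embedded in $(\mathbb{P}^{1})^{d+1}$. The group law is written additively.

\begin{lemma}\label{zero}
Let $D_{1},\dots,D_{d+1}$ be positive integers and let $\Sigma\subset G$ be a finite set containing the neutral element. Suppose that a non-zero polynomial in the $d+1$ coordinates, of degree at most $D_{i}$ in the $i$-th, vanishes at all sums of $d+1$ elements of $\Sigma$. Then there is a connected algebraic subgroup $G'\neq G$ with
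\[
\#\bigl((\Sigma+G')/G'\bigr)\cdot\Hi(G')\leq(d+1)!\,D_{1}\cdots D_{d+1}.
\]
Here $\Hi(G')$ is $(\dim G')!$ times the leading homogeneous part of the multihomogeneous Hilbert polynomial of the closure of $G'$, evaluated at $(D_{1},\dots,D_{d+1})$.
\end{lemma}

We use only one property of $\Hi$. If $J$ is a set of $\dim G'$ coordinates which are algebraically independent on $G'$, then the monomials in them are linearly independent on $G'$, and therefore
\begin{equation}\label{hilb}
\Hi(G')\geq\prod_{i\in J}D_{i}\geq1.
\end{equation}

\begin{proposition}\label{indep}
Let $V$ be a dense subspace of minimal dimension and $I=I(V)$. Then the $N=(L+1)\prod_{i\in I}(K_{i}+1)$ functions
\begin{equation}\label{funcs}
z\longmapsto\varphi(z)^{l}\prod_{i\in I}\binom{Dz_{i}}{\kappa_{i}},\qquad 0\leq l\leq L,\quad 0\leq\kappa_{i}\leq K_{i},
\end{equation}
are linearly independent on the finite set $\Lambda\cap V\cap\Bx(1)$.
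\end{proposition}

\begin{proof}
Let $d=\dim V\geq1$. We identify $V$ with $\C^{I}$ and let $G=V\times\C^{\times}$. The map $z\mapsto(z,\varphi(z))$ is a homomorphism from $V$ to $G$; let $\Sigma$ be the image of $\Sigma(V)$. Since $d+1\leq2^{d}$, a sum of $d+1$ elements of $\Sigma(V)$ lies in $\Lambda\cap V\cap\Bx(1)$. A linear relation between the functions \eqref{funcs} on this set would thus give a polynomial as in Lemma \ref{zero}, of degrees at most $K_{i}$ $(i\in I)$ and $L$. We would have a connected algebraic subgroup $G'\neq G$ with
\begin{equation}\label{obs}
\#\bigl((\Sigma+G')/G'\bigr)\cdot\Hi(G')\leq c_{0}\,K(V)\,L.
\end{equation}
Such a subgroup is of the form $V'\times\{1\}$ or $V'\times\C^{\times}$, with a linear subspace $V'\subset V$.

Suppose first that $G'=V'\times\{1\}$. As $\varphi$ is injective on $\Lambda$, the elements of $\Sigma$ are distinct modulo $G'$. Then \eqref{hilb} and \eqref{obs} give $\rho(V)\leq c_{0}L$, which contradicts \eqref{dense}.

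Suppose next that $G'=V'\times\C^{\times}$, so $d'=\dim V'<d$. The last coordinate and those indexed by $I(V')\subset I$ are algebraically independent on $G'$. Hence $\Hi(G')\geq K(V')L$. If two points of $\Sigma(V)$ are congruent modulo $V'$, their difference lies in $\Lambda\cap V'\cap\Bx(2^{1-d})\subset\Sigma(V')$. A coset of $V'$ therefore contains at most $\#\Sigma(V')$ points of $\Sigma(V)$, and \eqref{obs} yields
\[
\frac{\#\Sigma(V)}{\#\Sigma(V')}\cdot K(V')\leq c_{0}\,K(V),\qquad\text{that is,}\qquad\rho(V)\leq c_{0}\,\rho(V').
\]
By minimality, $V'$ is not dense. So $\rho(V)\leq c_{0}^{d'+1}L\leq c_{0}^{d}L$, which contradicts \eqref{dense} again.
\end{proof}

\section{Determinants and Proof of Theorem \ref{index}}

The definition of $I(V)$ was made in view of the following lemma. It provides coordinates on $V$ in which the $i$-th variable may be enlarged by its own factor $E_{i}$, at a cost that does not depend on $V$.

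\begin{lemma}\label{param}
Let $V\subset\C^{k}$ be a non-zero subspace and $I=I(V)$. There is a linear isomorphism $\psi:\C^{I}\to V$ with the following properties:
\begin{itemize}
\item[1.] Every point of $V\cap\Bx(1)$ is of the form $\psi(t)$, with $|t_{i}|\leq1$ for all $i\in I$.
\item[2.] If $|t_{i}|\leq E_{i}$ for all $i\in I$, then each function $f$ in \eqref{funcs} satisfies
\[
|f(\psi(t))|\leq\exp(7k^{3}U).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We give $\C^{k}$ the Hermitian norm $\|z\|^{2}=\sum_{j}|z_{j}/S_{j}|^{2}$. The spaces
\[
V_{i}=\{z\in V:z_{j}=0\text{ for }j<i\},\qquad i\in I,
\]
form a complete flag in $V$. So $V$ has an orthonormal basis $(v^{(i)})_{i\in I}$ with $v^{(i)}\in V_{i}$. Let $\psi(t)=k\sum_{i\in I}t_{i}v^{(i)}$. The first property holds since $\|z\|\leq k$ on $\Bx(1)$.

Let now $|t_{i}|\leq E_{i}$ and $z=\psi(t)$. The $j$-th coordinate of $v^{(i)}$ vanishes if $i>j$, and has absolute value at most $S_{j}$ otherwise. By the ordering \eqref{order},
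\[
|z_{j}|\leq k\sum_{i\in I,\ i\leq j}E_{i}S_{j}\leq k^{2}E_{j}S_{j}\qquad\text{for }j=1,\dots,k.
\]
For $0\leq l\leq L$ it follows that
\[
\log|\varphi(z)^{l}|\leq Lk^{2}\sum_{j=1}^{k}E_{j}S_{j}\,|\log\alpha_{j}|=e\,k^{3}U.
\]
For a complex number $Z$ and integers $0\leq\kappa\leq K$ with $K\geq1$, we have
\[
\left|\binom{Z}{\kappa}\right|\leq\prod_{j=1}^{K}\left(1+\frac{|Z|}{j}\right)\leq\frac{(|Z|+K)^{K}}{K!}\leq e^{K}\left(1+\frac{|Z|}{K}\right)^{K}.
\]
We take $K=K_{i}$ and $Z=Dz_{i}$, so $|Z|/K\leq k^{2}DE_{i}$ by \eqref{KS}. Since $\nu_{i}\geq1$ and $\log D\geq1$, the logarithm of the right hand side is at most
\[
K_{i}\bigl(1+\log(2k^{2})+\log D+\nu_{i}\bigr)\leq\bigl(3+\log(2k^{2})\bigr)K_{i}\nu_{i}\log D\leq4kU.
\]
There are at most $k$ binomial factors, and $ek^{3}+4k^{2}\leq7k^{3}$.
\end{proof}

\begin{proposition}\label{nodense}
If $U$ is sufficiently large, then no subspace of $\C^{k}$ is dense.
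\end{proposition}

\begin{proof}
Suppose that $V$ is a dense subspace of minimal dimension $d$. Let $I=I(V)$ and let $f_{1},\dots,f_{N}$ be the functions \eqref{funcs}. By Proposition \ref{indep}, there are points $z^{(1)},\dots,z^{(N)}$ in $\Lambda\cap V\cap\Bx(1)$ such that
\[
\Delta=\det\bigl(f_{r}(z^{(s)})\bigr)_{1\leq r,s\leq N}\neq0.
\]

We first bound $\Delta$ from below. The binomial factors take integer values on $\Lambda$. By \eqref{height}, the denominator of $\varphi(z^{(s)})$ is at most $\exp(kU/L)$. So each column consists of rational numbers with a common denominator at most $e^{kU}$, and
\begin{equation}\label{lower}
|\Delta|\geq e^{-kUN}.
\end{equation}

For the upper bound, write $z^{(s)}=\psi(t^{(s)})$ as in Lemma \ref{param}. For $\mu\in\Z_{\geq0}^{I}$, put $\langle\mu\rangle=\sum_{i\in I}\nu_{i}\mu_{i}$. Cauchy's inequalities on the polydisc of radii $E_{i}$ give
\[
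f_{r}(\psi(t))=\sum_{\mu}\gamma_{r,\mu}\,t^{\mu},\qquad\text{with}\quad|\gamma_{r,\mu}|\leq\exp\bigl(7k^{3}U-\langle\mu\rangle\bigr).
\]
By multilinearity we obtain the absolutely convergent series
\begin{equation}\label{expand}
\Delta=\sum_{\mu^{(1)},\dots,\mu^{(N)}}\ \prod_{r=1}^{N}\gamma_{r,\mu^{(r)}}\cdot\det\Bigl((t^{(s)})^{\mu^{(r)}}\Bigr)_{r,s}.
\end{equation}
Each determinant on the right has absolute value at most $N!$. It vanishes unless the $\mu^{(r)}$ are pairwise distinct.

The choice of $L$ and $K_{i}$ implies
\[
N\geq(A\log D)^{d}\prod_{i\in I}\frac{U}{\nu_{i}\log D}=\prod_{i\in I}\frac{AU}{\nu_{i}}.
\]
As soon as $AU/4\geq\nu_{k}$, the number of $\mu$ with $\langle\mu\rangle\leq AU/4$ is at most
\[
\prod_{i\in I}\left(1+\frac{AU}{4\nu_{i}}\right)\leq\prod_{i\in I}\frac{AU}{2\nu_{i}}\leq\frac{N}{2}.
\]
In a non-vanishing term of \eqref{expand} we have therefore
\[
\sum_{r=1}^{N}\langle\mu^{(r)}\rangle\geq\frac{N}{2}\cdot\frac{AU}{4}=18k^{3}UN.
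\]
We apply this bound to one half of the exponent $\sum_{r}\langle\mu^{(r)}\rangle$. The other half serves for summing the series, by means of
\[
\sum_{\mu}e^{-\langle\mu\rangle/2}\leq(1-e^{-1/2})^{-d}\leq3^{k}.
\]
The result is
\begin{equation}\label{upper}
|\Delta|\leq N!\cdot3^{kN}\cdot\exp\bigl(7k^{3}UN-9k^{3}UN\bigr).
\end{equation}

Since $N\leq(L+1)(U+1)^{k}$, comparing \eqref{lower} with \eqref{upper} leads to
\[
(2k^{3}-k)\,U\leq\log N+k\log3\leq\log(L+1)+k\log(3U+3).
\]
The outer members do not involve $V$, and the inequality between them is false for large $U$.
\end{proof}

\subsection{Proof of Theorem \ref{index}}

\begin{proof}
As $U\to\infty$, the box $\Bx(2^{-k})$ is the dilation of a fixed box by the factor $U$. The number of points of $\Lambda$ in it is thus asymptotic to $D\prod_{j}2^{1-k}S_{j}$, and
\[
\lim_{U\to\infty}\rho(\C^{k})=2^{k(1-k)}\,D\left(\frac{\log D}{L}\right)^{k}\prod_{j=1}^{k}\frac{\nu_{j}}{h_{j}}.
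\]
By Proposition \ref{nodense}, this limit is at most $c_{0}^{k}L$. We have $L\leq2(A\log D)^{k}$ and $\prod_{j}h_{j}/\nu_{j}\leq W$. Hence
\[
D\leq c'(k)\cdot W(\log D)^{k^{2}},\qquad\text{with}\quad c'(k)=2^{k^{2}+1}c_{0}^{k}A^{k(k+1)}.
\]
Since $(\log D)^{k^{2}}\ll_{k}\sqrt{D}$, this implies $\log D\ll_{k}\log3W$, with effective constants. Inserting this on the right hand side proves the theorem.
\end{proof}

We may take $c(k)$ to be increasing. The theorem will be used in the following form.

\begin{corollary}\label{power}
Let $\alpha_{1},\dots,\alpha_{k}$ be positive rationals and $W=\prod_{j}w(\alpha_{j})$. Suppose that there is a prime $\ell$ with $v_{\ell}(\alpha_{k})\neq0$ and $v_{\ell}(\alpha_{j})=0$ for $j<k$. If
\[
\alpha_{1}^{b_{1}}\cdots\alpha_{k}^{b_{k}}=\beta^{n},
\]
with a positive rational $\beta$ and integers $b_{j}$ and $n\geq1$ such that $\gcd(b_{k},n)=1$, then $n\leq c(k)\,W(\log3W)^{k^{2}}$.
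\end{corollary}

\begin{proof}
Choose a maximal multiplicatively independent subfamily of $\alpha_{1},\dots,\alpha_{k-1}$ and adjoin $\alpha_{k}$ to it. The resulting family is independent, by the hypothesis on $\ell$. Let $\Gamma$ be the group it generates; then $\beta\in\Gamma'$. The homomorphism $\gamma\mapsto v_{\ell}(\gamma)/v_{\ell}(\alpha_{k})$ maps $\Gamma$ into $\Z$ and $\beta$ to $b_{k}/n$. So $n$ divides $[\Gamma':\Gamma]$. All weights are at least $1$, and the claim follows from Theorem \ref{index}.
\end{proof}

\section{Case Analysis}

We return to a solution of \eqref{P} which satisfies \eqref{large}. The numbers $c_{1},c_{2},\dots$ are positive, effectively computable and depend only on $a$ and $b$. If $m'>1$ divides $m$ and $n'>1$ divides $n$, then $(x^{m/m'},y^{n/n'},m',n')$ is again a solution satisfying \eqref{large}. We may thus pass freely to divisors of the exponents. By Lemma \ref{weight}, the numbers \eqref{ud} satisfy $w(u_{d})\leq2$, whatever the sizes of $x$ and $d$.

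\subsection{The Two Cases}

\begin{proposition}\label{cases}
Let $p$ be a prime factor of $m$. If $p\nmid y$, then $n\leq c_{1}$. If $p\mid y$, then
\begin{equation}\label{second}
n\leq c_{2}\log p\,(\log\log p)^{16}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $m=p$. Then \eqref{ud} gives $u_{1}=Br_{1}x^{-1}\beta_{1}^{\,n}$ and $u_{p}=Bx^{-p}y^{n}$. Eliminating the power of $x$ between these two identities, we find
\begin{equation}\label{rel}
B^{p-1}\cdot r_{1}^{\,p}\cdot u_{1}^{-p}\cdot u_{p}=\bigl(y/\beta_{1}^{\,p}\bigr)^{n}.
\end{equation}
By Lemma \ref{prim}, some prime $\ell>p$ occurs in $u_{p}$ and in none of $B$, $p$, $u_{1}$.

In Case I we have $r_{1}=1$. We apply Corollary \ref{power} to the three numbers $B,u_{1},u_{p}$. Here $W\leq4w(B)$, so $n\leq c_{1}$.

In Case II, $r_{1}$ is a power of $p$. We apply the Corollary to the four numbers $B,p,u_{1},u_{p}$. Now $W\leq4w(B)\log p$, and \eqref{second} follows since $p\geq5$.
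\end{proof}

\subsection{Composite Exponents}

When $m$ is composite, there are enough relations \eqref{ud} for eliminating the primes in $r_{d}$ together with $x$.

\begin{proposition}\label{comp}
If $m$ is composite, then every prime factor $q$ of $n$ satisfies $q\leq c_{3}$.
\end{proposition}

\begin{proof}
We may assume that $n=q$ and $m=pp'$, with primes $p\leq p'$. By Proposition \ref{cases}, we may also assume that $p\mid y$. Then $p\mid X^{m}-1$, and the order of $X$ modulo $p$ divides $\gcd(m,p-1)=1$. Thus $v_{p}(u_{1})>0$, while $v_{p}(B)=0$.

Consider the $\F_{q}$-vector space of positive rationals modulo $q$-th powers. By \eqref{ud}, the classes of the numbers $u_{d}/B$, for $d\mid m$, lie in the span of the classes of $x$, $p$ and $p'$. If $p\neq p'$, these are four vectors in a space of dimension at most three. If $p=p'$, they are three vectors in a space of dimension at most two. So there are integers $0\leq b_{d}<q$, not all zero, and a positive rational $\beta$ with
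\[
\prod_{d\mid m}(u_{d}/B)^{b_{d}}=\beta^{q}.
\]
Let $d_{0}$ be the largest divisor with $b_{d_{0}}\neq0$. There is a prime $\ell$ which occurs in $u_{d_{0}}$, but neither in $B$ nor in any $u_{d}$ with $d<d_{0}$. Indeed, for $d_{0}>1$ it is given by Lemma \ref{prim}, and for $d_{0}=1$ we take $\ell=p$. Corollary \ref{power} now applies to $B$ and the $u_{d}$ with $d\mid m$ and $d\leq d_{0}$. Here $k\leq5$ and $W\leq16w(B)$, so $q\leq c_{3}$.
\end{proof}

\subsection{The Proof of Theorem \ref{main}}

\begin{proof}
Let $T\geq\max\{3,ab,c_{1},c_{3}\}$ be a number which will be enlarged below, effectively and in terms of $a,b$ only. By Lemma \ref{small}, it suffices to prove the three properties for the solutions in which every prime factor of $mn$ exceeds $T$. These satisfy \eqref{large}.

By Proposition \ref{comp}, the exponent $m$ is prime. By Proposition \ref{cases}, it divides $y$, and \eqref{second} holds with $p=m$. If $T$ is large enough, \eqref{st} gives
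\begin{equation}\label{st2}
\log m<81\,g\log g\qquad\text{for each divisor $g>1$ of $n$.}
\end{equation}
For $g=n$ this is the upper bound in property 3. It also shows that $\log\log m\leq2\log n$ for large $T$, so \eqref{second} becomes
\begin{equation}\label{second2}
n\leq c_{4}\log m\,(\log n)^{16}.
\end{equation}
Taking $\log T>c_{4}$, we obtain the lower bound in property 3.

It remains to show that $n$ is prime. Otherwise it has a divisor $g$ with $1<g\leq\sqrt{n}$. Then \eqref{st2} and \eqref{second2} yield
\[
n\leq81c_{4}\sqrt{n}\,(\log n)^{17}.
\]
Since $n>T$, this is impossible when $T$ is large enough. The theorem is proved.
\end{proof}

\begin{remark}
The only obstruction to a proof of finiteness for all of \eqref{P} is the weight $\log p$ of the prime $p=m$, which enters \eqref{rel} in Case II. By property 3, finiteness would follow from any improvement of the Schinzel--Tijdeman bound \eqref{st}, for the binomials $bZ^{n}\pm a$ of large prime degree $n$, to $\log m\leq n/(\log n)^{17}$. We have no such improvement.
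\end{remark}

\begin{thebibliography}{BBM}

\bibitem[BEG]{BEG} A. B\'erczes, J.-H. Evertse and K. Gy\H{o}ry: {\em Effective results for hyper- and superelliptic equations over number fields}, Publ. Math. Debrecen \textbf{82} (2013), pp. 727--756; arXiv:1301.7168.

\bibitem[BBM]{BBM} Yu. Bilu, Y. Bugeaud and M. Mignotte: {\em The Problem of Catalan}, Springer (2014).

\bibitem[BGT]{BGT} B. Brindza, K. Gy\H{o}ry and R. Tijdeman: {\em On the Catalan equation over algebraic number fields}, J. Reine Angew. Math. \textbf{367} (1986), pp. 90--102.

\bibitem[Bu]{Bu} Y. Bugeaud: {\em Linear Forms in Logarithms and Applications}, IRMA Lectures in Mathematics and Theoretical Physics \textbf{28}, European Mathematical Society (2018).

\bibitem[Ca]{Ca} J. W. S. Cassels: {\em On the equation $a^{x}-b^{y}=1$. II}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), pp. 97--103.

\bibitem[Ko]{Ko} P. Koymans: {\em The Catalan equation in finitely generated domains}, arXiv:1610.06440.

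\bibitem[La]{La} M. Laurent: {\em Linear forms in two logarithms and interpolation determinants}, Acta Arith. \textbf{66} (1994), pp. 181--199.

\bibitem[Mi1]{Mi1} P. Mih\u{a}ilescu: {\em Primary cyclotomic units and a proof of Catalan's conjecture}, J. Reine Angew. Math. \textbf{572} (2004), pp. 167--195.

\bibitem[Mi2]{Mi2} P. Mih\u{a}ilescu: {\em A cyclotomic investigation of the Catalan--Fermat conjecture}, arXiv:math/0702766.

\bibitem[Ne]{Ne} Yu. Nesterenko: {\em Linear forms in logarithms of rational numbers}, in: Diophantine Approximation (Cetraro, 2000), Lecture Notes in Math. \textbf{1819}, Springer (2003), pp. 53--106.

\bibitem[Ph]{Ph} P. Philippon: {\em Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114} (1986), pp. 355--383; errata and addenda, ibid. \textbf{115} (1987), pp. 397--398.

\bibitem[PW]{PW} P. Philippon and M. Waldschmidt: {\em Formes lin\'eaires de logarithmes sur les groupes alg\'ebriques commutatifs}, Illinois J. Math. \textbf{32} (1988), pp. 281--314.

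\bibitem[ScT]{ScT} A. Schinzel and R. Tijdeman: {\em On the equation $y^{m}=P(x)$}, Acta Arith. \textbf{31} (1976), pp. 199--204.

\bibitem[Sh]{Sh} T. N. Shorey: {\em Linear forms in the logarithms of algebraic numbers with small coefficients I}, J. Indian Math. Soc. \textbf{38} (1974), pp. 271--284.

\bibitem[ST]{ST} T. N. Shorey and R. Tijdeman: {\em Exponential Diophantine Equations}, Cambridge University Press (1986).

\bibitem[Ti]{Ti} R. Tijdeman: {\em On the equation of Catalan}, Acta Arith. \textbf{29} (1976), pp. 197--209.

\bibitem[Wa1]{Wa1} M. Waldschmidt: {\em Diophantine Approximation on Linear Algebraic Groups}, Grundlehren der mathematischen Wissenschaften \textbf{326}, Springer (2000).

\bibitem[Wa2]{Wa2} M. Waldschmidt: {\em Perfect powers: Pillai's works and their developments}, arXiv:0908.4031.

\bibitem[Zs]{Zs} K. Zsigmondy: {\em Zur Theorie der Potenzreste}, Monatsh. Math. Phys. \textbf{3} (1892), pp. 265--284.

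\end{thebibliography}

\end{document}
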